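# Kauffman bracket skein modules of connected sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi, Lê and Przytycki found a presentation over $\mathbb Z[q^{\pm1}]$ of the skein module of the connected sum of two solid tori. We give a closed-form presentation over the same ring for handlebodies of all genera. Over $\mathbb Q[q^{\pm1}]$ we prove a connected sum formula for arbitrary 3-manifolds at every prime, including the cyclotomic ones. It determines the module structure for every connected sum of two handlebodies. For two solid tori we find the decomposition into cyclic modules over $\mathbb Z[q^{\pm1}]$. This disproves the conjecture that the skein module of a non-prime manifold is never the sum of a free module and a torsion module. We prove that conjecture for two closed summands whose generic skein modules have dimension at least two.

## 1. Introduction

Put $R=\mathbb Z[q^{\pm1}]$, $\Lambda=\mathbb Q[q^{\pm1}]$ and $K=\mathbb Q(q)$. A ring as a subscript denotes extension of scalars. With $\Phi_n$ the cyclotomic polynomial, write
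$$\{n\}=q^{2n}-q^{-2n},\quad [n]=\frac{\{n\}}{\{1\}},\quad \delta=-[2],\quad \varphi_n=\Phi_n(q^4),\quad \Psi_n=\frac{q^{4n}-1}{\varphi_n}.$$
Let $S_n$ be the Chebyshev polynomials of the second kind. All 3-manifolds are compact, connected and oriented. The Kauffman bracket skein module over $R$ is $\mathscr S(M)$, and $H_g$ is the handlebody of genus $g$.

### 1.1. Known results

Przytycki [P2] proved that
$$\iota:\mathscr S(M_1)\otimes\mathscr S(M_2)\to\mathscr S(M_1\#M_2)$$
becomes an isomorphism when all $q^n-1$ are inverted. Costantino and Lê [CL] found elements of its kernel at roots of unity. Most connected sums are known to have torsion; see [BD]. The modules of $\mathbb{RP}^3\#\mathbb{RP}^3$ and $(S^1\times S^2)\#(S^1\times S^2)$ do not split into cyclic modules [M, BKSW].

For handlebodies, Bakshi and Przytycki [BP] showed that the relations proposed in [P2] for $H_g\#H_h$ are incomplete when $g,h\ge1$ and $g+h\ge3$. The best positive result is the following.

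**Theorem ([BLP, Theorem 1]).** *Let $\hat R=R[x_1,x_2]$. Then $\mathscr S(H_1\#H_1)$ is the quotient of $\mathscr S(H_2)=\hat R[y]$ by the $\hat R$-span of*
$$G_k=\{k+1\}S_k(y)+(-1)^{k+1}\{1\}S_k(x_1)S_k(x_2),\qquad k\ge1.$$

### 1.2. Notation

Let $\mathcal T(m,n)$ be the free module on Temperley–Lieb diagrams with $m$ left and $n$ right endpoints. Products are read from left to right, and $*$ is the $R$-linear left-right reflection. The diagram $c_i\in\mathcal T(n,n-2)$ joins the left points $i,i+1$. Put $e_i=c_ic_i^*$, and let $e_I$ be the product of the $e_i$, $i\in I$, in increasing order. Define
$$\rho_k=\sum_{I\subset\{1,\dots,2k-1\}}\{k+1-|I|\}\,e_I\in\mathcal T(2k,2k),$$
$$\eta_k=\sum_{I\subset\{1,\dots,2k\}}\{k-|I|\}\,e_Ic_{2k+1}\in\mathcal T(2k+2,2k).$$
Thus $\rho_1=\{2\}+\{1\}e_1$, $\eta_0=0$ and $\eta_1=\{1\}(c_3-c_1)$.

The relative skein modules $F(n)$ of a manifold, with $n$ framed points in a boundary disc, form a right $\mathcal T$-module. Turning the manifold around gives a left module, with $\tau y=y\tau^*$. An element $xc_i^*$ is said to have a *turnback*. For any right module, the quotient by turnbacks is
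$$\bar F(n)=F(n)\Big/\sum_{m<n}F(m)\,\mathcal T(m,n).$$
Let $P_M$ be the module of $M$ minus an open ball, with the disc in the new boundary sphere. Then $P_M(0)=\mathscr S(M)$, and $P_M(n)=0$ for odd $n$. Put
$$C_k(M)=\bar P_M(2k).$$

Write $H_g=\Sigma_g\times[0,1]$, where $\Sigma_g$ is a rectangle with $g$ bands attached side by side to its left edge. Endpoints lie on the right edge. The relative skein modules are free on crossingless diagrams without contractible loops [P1]. Call such a diagram *reduced* if it has no turnback. Its *multidegree* $\mathbf n=(n_1,\dots,n_g)$ records the minimal number of passages over each band.

Let $A_k$ and $B_k$ be the free modules on reduced diagrams with $2k$ endpoints in $\Sigma_g$ and $\Sigma_h$, respectively. Putting multicurves in minimal position with respect to the gluing edge gives
$$\mathscr S(H_{g+h})=\bigoplus_{k\ge0}A_k\otimes B_k.$$

### 1.3. New results

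**Theorem A (all genera, over $R$).**

(a) *$\mathscr S(H_g\#H_h)$ is the quotient of $\bigoplus_kA_k\otimes B_k$ by the span of the following elements, where $k\ge1$ and $a,b$ are reduced diagrams:*
$$a\rho_kb\quad(a\in A_k,\ b\in B_k),$$
$$a\eta_kb\quad(a\in A_{k+1},\ b\in B_k),\qquad a\eta_k^*b\quad(a\in A_k,\ b\in B_{k+1}).$$

(b) *For $k\ge1$,*
$$C_k(H_g)=A_k/(\{k+1\}A_k+\partial A_{k+1}),\qquad \partial a=\sum_{i=1}^{2k+1}\{i-k-1\}\,ac_i,$$
*where terms with a turnback are deleted.*

Every term in (a) is a crossingless multicurve, hence a power of $\delta$ times a basis element.

For arbitrary $M_1,M_2$, put $Q_k=C_k(M_1)\otimes_RC_k(M_2)$. Let $\mathcal F_k\subset\mathscr S(M_1\#M_2)$ be spanned by links meeting the separating sphere transversally in at most $2k$ points. Gluing gives surjections $Q_k\to\mathcal F_k/\mathcal F_{k-1}$.

For a prime $\pi$ of $\Lambda$, let $\mathcal O=\Lambda_{(\pi)}$. Let $\ell\in\{1,2,\dots,\infty\}$ be the order of $q^4$ modulo $\pi$.

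**Theorem B (arbitrary connected sums).**

(a) *For $k\ge1$, the module $Q_k$ is killed by $\{k+1\}$, and $Q_k\to\mathcal F_k/\mathcal F_{k-1}$ becomes an isomorphism over $\Lambda$. Moreover,*
$$(\operatorname{coker}\iota)_\Lambda\cong\bigoplus_{k\ge1}(Q_k)_\Lambda.$$

(b) *If $\ell\in\{1,\infty\}$, then $\mathscr S(M_1\#M_2)_{\mathcal O}\cong\bigoplus_{k\ge0}(Q_k)_{\mathcal O}$.*

(c) *If $2\le\ell<\infty$, put $\tilde{\mathcal O}=\mathcal O[s]/(s^2-(-1)^{\ell-1}[\ell])$, with $s$ odd. Each $M$ has a $\mathbb Z/2$-graded $\tilde{\mathcal O}$-module $\tilde{\mathscr S}(M)$, defined in §4, whose even part is $\mathscr S(M)_{\mathcal O}$. We have*
$$\mathscr S(M_1\#M_2)_{\mathcal O}\cong\big(\tilde{\mathscr S}(M_1)\otimes_{\tilde{\mathcal O}}\tilde{\mathscr S}(M_2)\big)^{\rm even}\oplus\bigoplus_{j\ge2}(Q_{j\ell-1})_{\mathcal O}.$$

The case $\ell=\infty$ is Przytycki's theorem. Below, $X^{(\infty)}$ denotes a countably infinite direct sum.

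**Theorem C (structure in all genera).** *Let $M_1=H_g$ and $M_2=H_h$, with $g,h\ge1$.*

(a) *$\mathscr S(H_g\#H_h)_\Lambda$ is the direct sum of a free module and $\bigoplus_{k\ge1}(Q_k/\Psi_{k+1}Q_k)_\Lambda$. Abstractly,*
$$\mathscr S(H_g\#H_h)_\Lambda\cong\Lambda^{(\infty)}\oplus\bigoplus_{m\ge1}(\Lambda/\Phi_m(q))^{(\infty)}.$$

(b) *For $k\ge1$, $C_k(H_g)_{\mathcal O}$ is a vector space over $\mathcal O/\pi$. It vanishes unless $k+1=j\ell$ for an integer $j$. If $\ell=1$, all reduced diagrams form a basis. If $\ell\ge2$ and $k+1=j\ell$, it has a basis of reduced diagrams in which the number of multidegree $\mathbf n$ is*
$$\begin{cases}\sum_{i\ge j}(a_{i\ell-1}-a_{i\ell})&\text{if }\sum_r\lfloor n_r/\ell\rfloor<j,\\ a_0+\sum_{1\le i<j}(a_{i\ell}-a_{i\ell-1})&\text{otherwise.}\end{cases}$$
*Here the $a_i$ are defined by $\prod_rS_{n_r}(x)^2=\sum_ia_iS_{2i}(x)$.*

**Theorem D (two solid tori, over $R$).**
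$$\mathscr S(H_1\#H_1)\cong R^{(\infty)}\oplus\bigoplus_{n\ge2}\hat R/\Psi_n\hat R.$$
*This $R$-module is a direct summand of $\mathscr S(H_g\#H_h)$ for all $g,h\ge1$.*

Question 1 of [BLP] asks whether there is torsion coprime to $\{1\}$. The answer is yes. Conjecture 1(2) there says that the skein module of a non-prime manifold is never the sum of a free and a torsion module. Theorem D is a counterexample.

Theorem D also corrects [BLP, Corollary 3.12(a),(b)], which asserts that $\{1\}$ kills the torsion and that the torsion-free quotient is not free. Their main theorem is unaffected. For a quick check, take
$$t=(q^4+q^{-4})S_3(y)-(x_1^2-2)(x_2^2-2)y.$$
Then $\{2\}t=G_3-(x_1^2-2)(x_2^2-2)G_1$. But $\{1\}t\ne0$ in the quotient, because its leading coefficient is not divisible by $\{4\}$.

For closed manifolds, where the conjecture appears in [BKSW], we prove the following.

**Theorem E.** *Let $M_1,M_2$ be closed. Suppose each either satisfies $\dim_K\mathscr S(M_i)_K\ge2$ or is $S^1\times S^2$. Then $\mathscr S(M_1\#M_2)$ is not the direct sum of a free and a torsion module, over $R$ or over $\Lambda$.*

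The hypothesis holds for every closed $M\ne S^3$ with $\mathscr S(M)_\Lambda$ finitely generated. Indeed, the dimension is then at least the number of $SL_2(\mathbb C)$-characters [DKS, Theorem 1.1]. There are at least two characters: use abelian ones if the first homology is nonzero, and [Z] otherwise.

Theorems B and C use rational coefficients. We do not decide whether the modules presented in Theorem A have $\mathbb Z$-torsion in higher genus.

## 2. Proof of Theorem A

Put $\sigma_i^{\pm1}=q^{\pm1}+q^{\mp1}e_i$. Expanding the crossings gives
$$\rho_k=q^3\sigma_1\cdots\sigma_{2k-1}-q^{-3}\sigma_1^{-1}\cdots\sigma_{2k-1}^{-1},$$
$$\eta_k=(\sigma_1\cdots\sigma_{2k}-\sigma_1^{-1}\cdots\sigma_{2k}^{-1})c_{2k+1}.$$

Form a boundary connected sum $N=N_1\cup(D^2\times[0,1])\cup N_2$. Enlarging the middle piece to $S^2\times[0,1]$ attaches a 2-handle and produces $N_1\#N_2$. If $N_2$ is omitted, it produces $N_1$ minus a ball. We use the standard handle sliding lemma [P1; BP, §3] in the following form.

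**Lemma 2.1.** *The map $\mathscr S(N)\to\mathscr S(N_1\#N_2)$ is onto. Its kernel is spanned by the $\alpha\rho_k\beta$, where $k\ge1$ and $\alpha,\beta$ are tangles in $N_1,N_2$. Likewise, $P_{N_1}$ is the quotient of the relative skein module of $N_1$ by the $\alpha\rho_k\tau$ with $\tau\in\mathcal T$.*

*Proof.* A generic link misses the cocore $\{\infty\}\times[0,1]$. A generic isotopy crosses it finitely often, each time at a level sphere transverse to the link. Stretch a thin neighbourhood of that sphere to fill the middle piece, and put its $2k$ strands in standard position.

Crossing the cocore makes one strand encircle the others and adds two full twists to its framing. As in [BP, §3], the difference is
$$q^6\sigma_{2k-1}\cdots\sigma_1\sigma_1\cdots\sigma_{2k-1}-1=q^3\sigma_{2k-1}\cdots\sigma_1\,\rho_k.$$
The factor in front of $\rho_k$ is invertible. ∎

**Lemma 2.2.** *For $k\ge1$,*
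$$c_{i+1}^*\rho_k=\rho_{k-1}c_i^*,\qquad \rho_kc_i=c_{i+1}\rho_{k-1}\qquad(1\le i\le2k-2),\tag{1}$$
$$c_1^*\rho_k=\eta_{k-1}^*,\qquad \rho_kc_{2k-1}=-\eta_{k-1},\tag{2}$$
$$c_{i+1}^*\eta_k=\eta_{k-1}c_i^*,\qquad \eta_kc_i=c_{i+1}\eta_{k-1}\qquad(1\le i\le2k-1),\tag{3}$$
$$c_1^*\eta_k=\rho_k^*,\qquad c_{2k+1}^*\eta_k=-\rho_k.\tag{4}$$

*Proof.* In both tangles making up $\rho_k$ or $\eta_k$, one strand passes entirely over, or entirely under, the others. Sliding a cup or cap past that strand gives (1) and (3).

The kink relations are $\sigma_i^{\pm1}c_i=-q^{\mp3}c_i$ and their reflections. They give the second identity in (2). Together with the isotopy
$$c_1^*\sigma_2^{\pm1}\cdots\sigma_m^{\pm1}=c_m^*\sigma_{m-1}^{\mp1}\cdots\sigma_1^{\mp1},$$
for $m=2k-1$ and $m=2k$, they give the first identities in (2) and (4). For (4), also use $c_{2k}^*c_{2k+1}=1$. The last identity follows from $c_{2k+1}^*\sigma_{2k}^{\pm1}c_{2k+1}=-q^{\pm3}$. ∎

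*Proof of Theorem A(a).* For arbitrary tangles $\alpha,\beta$, let $U_k$ be the span of the $\alpha\rho_k\beta$, and $V_k$ the span of the $\alpha\eta_k\beta$ and $\alpha\eta_k^*\beta$. Put $U_0=V_0=0$. The module $U_k$ also contains every $\alpha\rho_k^*\beta$, since
$$\rho_k^*=(\sigma_{2k-1}\cdots\sigma_1)\,\rho_k\,(\sigma_1\cdots\sigma_{2k-1})^{-1}.$$
By (2), $V_k\subset U_{k+1}$. So the span $W$ of the listed relations lies in the kernel $\sum_kU_k$.

Conversely, expand $\alpha$ and $\beta$ in basis diagrams. A non-reduced diagram has the form $\alpha'c_i^*$ on the left, or $c_i\beta'$ on the right. Lemma 2.2 and its reflection give
$$U_k\subset W+U_{k-1}+V_{k-1},\qquad V_k\subset W+U_k+V_{k-1}.$$
By induction, all $U_k$ and $V_k$ lie in $W$. ∎

*Proof of Theorem A(b).* By Lemma 2.1 and (2), $C_k(H_g)$ is $A_k$ modulo the classes of all $\alpha\rho_j\tau$ and $\alpha\eta_j\tau$. By (1)–(3), we may assume that the diagram $\tau$ has no arc joining two left points. Then either $\tau$ creates a turnback, or $j=k$ and $\tau=1$.

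Modulo turnbacks, $\rho_k\equiv\{k+1\}$. In $\eta_k$, only the sets $I=\{i,\dots,2k\}$ survive, including the empty set for $i=2k+1$. For these, $e_Ic_{2k+1}=c_i$. Hence
$$\eta_k\equiv\sum_{i=1}^{2k+1}\{i-k-1\}c_i.$$
If $\alpha$ has a turnback, (3) and (4) put the class of $\alpha\eta_k$ in $\{k+1\}A_k$. ∎

The kernel for several disjoint 2-handles is the sum of the separate kernels, by the same general position argument. So Theorem A also presents every connected sum of finitely many handlebodies, including every unlink complement.

## 3. Idempotents

In §§3–5 we fix $\pi$ and work over $\mathcal O$ unless stated otherwise. For $n\ne0$, the element $\{n\}$ has valuation one if $\ell\mid n$, and is a unit otherwise.

Let $f_n\in\mathcal T_K(n,n)$ be the Jones–Wenzl idempotent. We use these standard facts [KL].

- $f_m\mathcal T_Kf_n$ is $Kf_n$ if $m=n$, and zero otherwise.
- For $r\le w$, the idempotent $f_w\otimes f_r$ is a sum of orthogonal idempotents equivalent to $f_{w+r},f_{w+r-2},\dots,f_{w-r}$. The first is $f_{w+r}$ itself.
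- Closing the last $r$ strands of $f_n$ gives $(-1)^r\frac{[n+1]}{[n+1-r]}f_{n-r}$.
- Let $z_n$ be a circle around $n$ parallel strands, minus $\delta\cdot1_n$. Then $z_m\tau=\tau z_n$ for $\tau\in\mathcal T(m,n)$. Also $z_nf_n=\lambda_nf_n$, where $\lambda_n=[2]-q^{2n+2}-q^{-2n-2}$. In particular, $\lambda_{2k}=-\{k\}\{k+1\}$.

Call $n$ *special* if $n<\ell$ or $\ell\mid n+1$. Then all quantum binomial coefficients with upper entry $n$ are units. This is the criterion for $f_n$ to be defined over $\mathcal O$ [H, Theorem A]. For special $n$, put $p_n=f_n$.

Every other $n$ is uniquely $w+r$, with $\ell\mid w+1$ and $1\le r\le\ell-1\le w$. Put $n'=w-r$. The map $n\mapsto n'$ is injective. The next lemma is a form of the known block structure of Temperley–Lieb algebras; compare [GW].

**Lemma 3.1.** *For non-special $n$ there is an idempotent $p_n=p_n^*=f_n+f_n'$ defined over $\mathcal O$, where $f_n'$ is the summand of $f_w\otimes f_r$ equivalent over $K$ to $f_{n'}$. Moreover,*
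$$p_n\mathcal Tp_n=\{\alpha f_n+\beta f_n':\alpha,\beta\in\mathcal O,\ \alpha\equiv\beta\pmod\pi\}.$$

*Proof.* The eigenvalues of $z_n$ on $f_w\otimes f_r$ are the $\lambda_{w+i}$ for $i=r,r-2,\dots,-r$. They satisfy
$$\lambda_{w+i}-\lambda_{w+j}=-\{(i-j)/2\}\,\{w+1+(i+j)/2\}.$$
This is a unit if $i=\pm r$ and $|j|<r$. By the Chinese remainder theorem, some $\chi\in\mathcal O[Z]$ equals $1$ at $\lambda_n,\lambda_{n'}$ and $0$ at the other eigenvalues. Put $p_n=\chi(z_n)(f_w\otimes f_r)$.

The ring $p_n\mathcal Tp_n$ is finite over $\mathcal O$, so it lies in $\mathcal Of_n\oplus\mathcal Of_n'$. It contains $z_np_n$, and $\lambda_n-\lambda_{n'}=-\{r\}\{w+1\}$ has valuation one. Hence it contains the stated ring.

If it were larger, it would contain $f_n$. Closing $r$ strands would then give $[n+1]/[w+1]\in\mathcal O$, which is false. ∎

The coefficient of the identity diagram is a ring homomorphism on $\mathcal T(n,n)$. It is $1$ on $p_n$, so $1_n-p_n$ factors through fewer strands. By induction,
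$$1_n-p_n\in\sum_{m<n}\mathcal T(n,m)\,p_m\,\mathcal T(m,n).\tag{5}$$

Call $n$, and also $n'$ when defined, the *constituents* of $p_n$. The module $p_n\mathcal Tp_m$ is free of rank equal to the number of common constituents. For $m<n$, it therefore vanishes unless $m=n'$.

Choose a generator $v_n$ of $p_n\mathcal Tp_{n'}$. Then $v_nv_{n'}=0$ whenever both factors are defined. For some nonzero scalar $\theta_n$,
$$v_n^*v_n=\theta_nf_{n'},\qquad v_nv_n^*=\theta_nf_n'.\tag{6}$$
By Lemma 3.1, $\theta_n\in\pi\mathcal O$.

Let $F$ be a right module, and abbreviate $F(n)p_n$ to $Fp_n$. By (5),
$$\bar F(n)=Fp_n\Big/\sum_{m<n}Fp_m\mathcal Tp_n.$$
Thus $\bar F(n)=Fp_n$ for special $n$. Otherwise there is an exact sequence
$$\bar F(n')\xrightarrow{\ v_n^*\ }Fp_n\longrightarrow\bar F(n)\longrightarrow0.\tag{7}$$
By (6), its first map is injective if $\bar F(n')$ is torsion-free. The same statements hold for left modules.

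## 4. Proof of Theorem B

Let $J$ be the two-sided ideal of $\mathcal T$ annihilating $P_M$. It contains $\rho_k$, because the slide takes place in a collar of the sphere. In particular, $\{k+1\}$ kills $C_k(M)$ for $k\ge1$, already over $R$. Also $z_n\in J$, because the encircling loop can be contracted across the back of the sphere.

**Lemma 4.1.** *Let $2\le\ell<\infty$ and $k\ge1$.*

(i) *If $\ell\nmid k+1$, then $p_{2k}\in J$.*

(ii) *If $\ell\mid k+1$, then $\pi f_{2k}\in J$. Each element of $p_{2k}\mathcal Tp_{2k}$ acts on $P_Mp_{2k}$ by its identity coefficient.*

(iii) *If $k+1=j\ell$ with $j\ge2$, then $\pi p_{2k}\in J$.*

*Proof.* (i) The element $p_{2k}\rho_kp_{2k}\in J$ has identity coefficient $\{k+1\}$, a unit. It is therefore invertible in $p_{2k}\mathcal Tp_{2k}$. This is clear if $2k$ is special, and follows from Lemma 3.1 otherwise.

(ii) Here $p_{2k+2}=f_{2k+1}\otimes1$, which lies in $J$ by (i). Closing its last strand gives
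$$-\frac{[2k+2]}{[2k+1]}f_{2k}\in J.$$
The coefficient has valuation one. Now use $p_{2k}\mathcal Tp_{2k}=\mathcal Op_{2k}+\mathcal O\pi f_{2k}$.

(iii) We have $(2k)'=2(j-1)\ell$. Both coefficients in
$$z_{2k}p_{2k}=\lambda_{2k}f_{2k}+\lambda_{2(j-1)\ell}f_{2k}'\in J$$
have valuation one. With (ii), this gives $\pi f_{2k}'\in J$, hence $\pi p_{2k}\in J$. ∎

For $2\le\ell<\infty$, let $v\in\mathcal T(2\ell-2,0)$ consist of $\ell-1$ nested caps carrying $f_{\ell-1}$. Then $p_{2\ell-2}v=v$, and one diagram occurs in $v$ with coefficient $1$. So we may take $v_{2\ell-2}=v$. The scalar in (6) is $\theta=(-1)^{\ell-1}[\ell]$, which has valuation one. Define
$$\tilde{\mathscr S}(M)=\mathscr S(M)_{\mathcal O}\oplus P_Mp_{2\ell-2},$$
with the first summand even and the second odd. Let $s$ act by $v^*$ on the even part and by $v$ on the odd part. By (6) and Lemma 4.1(ii), $s^2=\theta$.

From (7) and Lemma 4.1(i),
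$$C_{\ell-1}(M)=\tilde{\mathscr S}(M)^{\rm odd}/s\tilde{\mathscr S}(M)^{\rm even},\qquad C_{j\ell-1}(M)=P_Mp_{2j\ell-2}\quad(j\ge2).\tag{8}$$

*Proof of Theorem B.* We use Walker's gluing theorem [W; GJS, §2]. It says that the skein module of a manifold split along a surface is the direct sum of the tensor products of relative skein modules of the pieces, modulo moving a tangle in a collar from one side to the other.

Every tangle in $S^2\times[0,1]$ with ends in the discs can be isotoped into $D^2\times[0,1]$. Hence $\mathscr S(M_1\#M_2)=P_{M_1}\otimes_{\mathcal T}P_{M_2}$. By (5), the $p_n$ generate $\mathcal T$ as an ideal. Morita equivalence gives
$$\mathscr S(M_1\#M_2)_{\mathcal O}=\frac{\bigoplus_kP_{M_1}p_{2k}\otimes P_{M_2}p_{2k}}{\langle x\tau\otimes y-x\otimes y\tau^*:\tau\in p_{2i}\mathcal Tp_{2k}\rangle}.\tag{9}$$
Again by (5), $(\mathcal F_k)_{\mathcal O}$ is the image of the summands with index at most $k$.

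If $\ell\in\{1,\infty\}$, every $n$ is special and all relations in (9) are trivial. This proves (b).

Otherwise, only $p_0$ and the $p_{2j\ell-2}$, $j\ge1$, contribute. Their endomorphisms give trivial relations by Lemma 4.1(ii). The constituents of $p_{2j\ell-2}$ are $2j\ell-2$ and $2(j-1)\ell$. So the only two contributing idempotents with a common constituent are $p_0$ and $p_{2\ell-2}$.

The remaining relations come from $v$ and $v^*$. They say exactly that $sx\otimes y=x\otimes sy$ for $x,y$ of opposite parity. Together with (8), this proves (c).

The first summand in (c), modulo $\mathcal F_0$, is $(Q_{\ell-1})_{\mathcal O}$ by (8). Thus the remaining assertions of (a) hold at every prime. Being an isomorphism is a local property. The two modules in the displayed formula of (a) are torsion, so each is the direct sum of its localizations. This proves (a). ∎

We record a consequence. Let $L(M)$ be the image of $\mathscr S(M)_\Lambda$ in $\mathscr S(M)_K$, and put $L_i=L(M_i)$. For $2\le\ell<\infty$, put
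$$N(M)=s\tilde{\mathscr S}(M)^{\rm odd}=P_M(2\ell-2)\,v.$$
This is the span of all skeins containing a box $f_{\ell-1}$, since any such box can be moved next to the removed ball. It contains $\pi\mathscr S(M)_{\mathcal O}$. Let $N_i$ be the image of $N(M_i)$ in $(L_i)_{\mathcal O}$.

For odd $x,y$ we have $sx\otimes sy=\theta\,x\otimes y$. Modulo $\pi$, this is the vanishing result of [CL, Theorem 1]. Inside $\mathscr S(M_1)_K\otimes\mathscr S(M_2)_K$, it gives
$$L(M_1\#M_2)_{\mathcal O}=(L_1\otimes L_2)_{\mathcal O}+\pi^{-1}N_1\otimes N_2.\tag{10}$$
For $\ell\in\{1,\infty\}$, the second term is absent.

## 5. Proof of Theorem C

Assume $2\le\ell<\infty$ until §5.3.

### 5.1. A chain complex

Put $w_{2j}=2j\ell$ and $w_{2j-1}=2j\ell-2$. Then $w_i'=w_{i-1}$ for $i\ge1$. For a right module $F$, define
$$\mathcal K_i(F)=\bar F(w_i)/\pi\quad(i\ge0),\qquad d_i[x]=[xv_{w_i}]\quad(x\in Fp_{w_i},\ i\ge1).$$
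The differential is well defined by (6) and (7), and $d^2=0$ because $v_nv_{n'}=0$. It comes from the usual maps between Temperley–Lieb cell modules; compare [GL].

Let $X$ be a finite list of symbols $p_m$ or $\nabla_m$, called *blocks* of size $m$. Let $t$ be the total size, and divide $t$ left endpoints into these consecutive blocks. Let $e$ be the tensor product of the idempotents $p_m$ on the $p$-blocks and identities on the $\nabla$-blocks. Define $F^X$ as the right module $e\mathcal T(t,-)$ modulo diagrams with an arc inside a $\nabla$-block.

Each $\bar F^X(n)$ is finite free. Indeed, $e$ cuts it out as a summand of the free module on diagrams with no such arc and no turnback on the right.

Apply the left-module version of (7) to one block. For special $m$, the blocks $\nabla_m$ and $p_m$ give isomorphic modules. For other $m$, freeness makes (7) short exact, also modulo $\pi$. We obtain
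$$0\to\mathcal K(F^{(\dots,\nabla_{m'},\dots)})\to\mathcal K(F^{(\dots,p_m,\dots)})\to\mathcal K(F^{(\dots,\nabla_m,\dots)})\to0.\tag{11}$$

**Lemma 5.1.** *If $X=(\nabla_{m_1},\dots,\nabla_{m_r})$, the homology of $\mathcal K(F^X)$ vanishes outside degree $\sum_i\lfloor m_i/\ell\rfloor$.*

*Proof.* First take $F=p_m\mathcal T$. Then $\bar F(n)$ has rank one if $n$ is a constituent of $p_m$, and is zero otherwise. There are three cases.

- If $m=w_i$ with $i\ge1$, the complex has generators $p_m,v_m$, with $d[p_m]=[v_m]$. It is acyclic.
- If $m=0$, it is concentrated in degree zero.
- For all other $m$, it is zero.

By (5), $e\mathcal T(t,-)$ is a summand of a finite sum of such modules. So a list with only $p$-blocks has homology only in degree zero.

Suppose one of these blocks has size $m\ge\ell-1$. Then $p_m=p_m(f_{\ell-1}\otimes1)$. In any element of $F^X(0)$, pull this box $f_{\ell-1}$ to the right, over the other strands. This shows $F^X(0)=F^X(2\ell-2)v$, so the complex is acyclic.

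It follows that *every* list containing a block $p_m$ with $m\ge\ell-1$ gives an acyclic complex. To see this, apply (11) to its $\nabla$-blocks, inducting on their number plus their total size.

Now let $X$ be as in the statement. If all $m_i<\ell$, replace every block by a $p$-block. If some $m_i\ge\ell$ is special, the complex is acyclic. If some $m_i$ is not special, the middle term of (11) is acyclic. Replacing $m_i$ by $m_i'$ then lowers homological degrees by one. Since $\lfloor m_i'/\ell\rfloor=\lfloor m_i/\ell\rfloor-1$, induction finishes the proof. ∎

### 5.2. The complex of a handlebody

Let $F$ be the relative skein module of $\Sigma_g\times[0,1]$. Let $F^{\le t}$ be spanned by diagrams with $\sum n_i\le t$. Cutting the bands identifies $F^{\le t}/F^{\le t-1}$ with the sum of the modules $F^{X(\mathbf n)}$ for $\sum n_i=t$, where
$$X(\mathbf n)=(\nabla_{n_1},\nabla_{n_1},\dots,\nabla_{n_g},\nabla_{n_g}).$$
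The bases of reduced diagrams show that $\mathcal K(F)$ has a corresponding filtration, with graded pieces $\mathcal K(F^{X(\mathbf n)})$.

Each block occurs twice. By Lemma 5.1, the homology of each piece lies in the even degree $2\sum_i\lfloor n_i/\ell\rfloor$. Long exact sequences and direct limits now show:
$$\mathcal K(F),\quad\mathcal K(F^{\le t}),\quad\mathcal K(F/F^{\le t})\quad\text{have no odd homology.}\tag{12}$$

**Lemma 5.2.** *For $k=j\ell-1$, we have $C_k(H_g)_{\mathcal O}=\operatorname{coker}d_{2j}$. The module $\tilde{\mathscr S}(H_g)$ is torsion-free.*

*Proof.* By Theorem A(b) and its proof, $C_k(H_g)_{\mathcal O}$ is the cokernel of the map $\mathcal K_{2j}(F)\to\mathcal K_{2j-1}(F)$ induced by $\eta_k$. Since $p_{2k+2}\eta_kp_{2k}\in\mathcal Ov_{2k+2}$, its image lies in the image of $d_{2j}$. Conversely, the image of $d_{2j}$ vanishes in $C_k(H_g)_{\mathcal O}$ because $p_{2k+2}\in J$.

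The even part of $\tilde{\mathscr S}(H_g)$ is free. It remains to show that $s$ is injective on the odd part. Let $x$ be odd, with $sx=0$. Its class in $C_{\ell-1}(H_g)_{\mathcal O}=\operatorname{coker}d_2$ is killed by $d_1$, so it is zero by (12). By (8), $x=sy$ for some even $y$. Then $\theta y=0$, so $y=0$ and $x=0$. ∎

### 5.3. Completion of the proof

*Part (b).* The cases $\ell=1$ and $\ell\nmid k+1$ follow from Theorem A(b), since $\{1\}$ divides $\partial$.

In the remaining case, (12) and the snake lemma show that $\operatorname{coker}d_{2j}$ is filtered by the corresponding cokernels for the $F^{X(\mathbf n)}$. The fusion rule gives $\operatorname{rank}\bar F^{X(\mathbf n)}(2i)=a_i$.

If $\sum_r\lfloor n_r/\ell\rfloor<j$, the complex is exact in degrees at least $2j$. The cokernel then has dimension $\dim\mathcal K_{2j-1}-\dim\mathcal K_{2j}+\cdots$. Otherwise it is exact in degrees below $2j$, and the dimension is $\dim\mathcal K_{2j-2}-\dim\mathcal K_{2j-3}+\cdots+\dim\mathcal K_0$. These are the stated formulas. Choose a basis of reduced diagrams in each graded piece and lift it.

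*Torsion.* The ring $\tilde{\mathcal O}$ is a discrete valuation ring. By Lemma 5.2, the first summand in Theorem B(c) is torsion-free. So, for every finite $\ell$, the $\pi$-primary torsion is $\bigoplus_{j\ge2}(Q_{j\ell-1})_{\mathcal O}$. For $\ell=1$ this follows from Theorem B(b).

Now $\pi$ divides $\Psi_{k+1}$ exactly when $\ell$ is a proper divisor of $k+1$. This gives the torsion module in (a). Each $(Q_{j\ell-1})_{\mathcal O}$ with $j\ge2$ has countably infinite dimension: in (b), every multidegree $(n,0,\dots,0)$ with $n\ge j\ell$ contributes one basis element.

*Freeness.* Put $L=L(H_g\#H_h)$ and $E=(A_0^{\le t}\otimes B_0^{\le t})_\Lambda$, where the superscript bounds the total multidegree. We claim that $L\cap E_K$ is finitely generated.

Let $x\in L\cap E_K$. By (10), $\pi x\in E_{\mathcal O}$ at every prime, and $x\in E_{\mathcal O}$ if $\ell\in\{1,\infty\}$.

Suppose $t+1<\ell<\infty$. Then $\mathcal K(F^{\le t})$ is concentrated in degree zero. By (12), the map on zeroth homology
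$$(A_0^{\le t})_{\mathcal O}/\pi\longrightarrow(A_0)_{\mathcal O}/N(H_g)$$
is injective. By (10), $\pi x\in N(H_g)\otimes B_0$. Hence $\pi x\in\pi E_{\mathcal O}$, and again $x\in E_{\mathcal O}$.

Only finitely many primes have $\ell\le t+1$, so the claim follows. As $t$ grows, the modules $L\cap E_K$ exhaust $L$. Their successive quotients are finitely generated and torsion-free, hence free. Thus $L$ is free of countably infinite rank, and the torsion splits off. ∎

**Remark.** For $g=h=1$, we recover the completeness of the relations in [BLP]. In $\Sigma_1$, all arcs of a reduced diagram are parallel. Every term of $\partial a$ has a turnback, except the middle one, whose coefficient is zero. Thus $Q_k=\hat R/\{k+1\}$ for $k\ge1$. This has no $\mathbb Z$-torsion, so Theorem B(a) gives $\mathcal F_k/\mathcal F_{k-1}=Q_k$ over $R$. Also $\mathcal F_0=\hat R$, since $\iota_K$ is injective. Therefore any family of valid relations with leading terms $\{k+1\}y^k$, $k\ge1$, spans the kernel over $\hat R$.

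## 6. Proof of Theorem D

We now work over $R$.

**Lemma 6.1.** *Let $D$ be a finite nonempty set of positive integers. Let $\mu$ be the product of the $\varphi_d$ over all $d>1$ dividing some element of $D$. Then $\sum_{n\in D}R\,[n]^{-1}=R\mu^{-1}$.*

*Proof.* Localize at a maximal ideal of $R$. Its residue field is finite, say of characteristic $p$. If $q^4$ has order $r$ there, then $\varphi_d$ is a non-unit exactly when $d=rp^i$ for some $i\ge0$.

Up to a unit, $[n]=\prod_{d\mid n,\,d>1}\varphi_d$. So the $[n]$ are locally totally ordered by divisibility. The largest one with $n\in D$ is a unit multiple of $\mu$. ∎

For $n\ge1$, put
$$y_n=(-1)^{n-1}S_{n-1}(y),\qquad u_n=S_{n-1}(x_1)S_{n-1}(x_2).$$
Note that $u_d\mid u_n$ when $d\mid n$. By the theorem of [BLP] stated in §1.1, $\mathscr S(H_1\#H_1)$ has $\hat R$-generators $y_n$ and relations
$$\{n\}y_n=\{1\}u_ny_1.\tag{13}$$
Define an $\hat R$-linear map $\varepsilon$ to $K[x_1,x_2]$ by $\varepsilon(y_n)=u_n/[n]$. It becomes an isomorphism over $K$, so its kernel is the torsion submodule.

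*The torsion.* For $n\ge2$, apply Lemma 6.1 to the proper divisors $d$ of $n$. It gives $b_{n,d}\in R$ with $\varphi_n/[n]=\sum_db_{n,d}/[d]$. Put
$$t_n=\varphi_ny_n-\sum_{d\mid n,\ d<n}b_{n,d}\frac{u_n}{u_d}y_d.$$
Then $\varepsilon(t_n)=0$. Each $\{d\}$ here divides $\Psi_n$, so (13) gives $\Psi_nt_n\in\hat Ry_1$. Since $\varepsilon$ is injective on $\hat Ry_1$, we have $\Psi_nt_n=0$.

The $t_n$ generate the torsion. Suppose $\sum_{i\le n}r_iy_i\in\ker\varepsilon$, with $n\ge2$. Clearing denominators shows that $\varphi_n$ divides $r_nu_n\prod_{i<n}[i]$ in the factorial ring $\hat R$. It is coprime to $u_n$ and to these $[i]$, so it divides $r_n$. Subtract a multiple of $t_n$ and induct on $n$.

There are no further relations. If $\sum_{i\le n}r_it_i=0$, comparison of top coefficients with (13) gives $\{n\}\mid r_n\varphi_n$. Thus $\Psi_n\mid r_n$, and we induct again. The torsion is therefore $\bigoplus_{n\ge2}\hat R/\Psi_n\hat R$.

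*The torsion-free quotient.* It is $Y=\sum_n\hat R\,u_n/[n]$. Order monomials by total degree, then lexicographically. Fix $\omega=x_1^ix_2^j$, and put
$$m=\min(i,j)+1,\qquad \mu_m=\prod_{2\le d\le m}\varphi_d.$$
Let $I_\omega\subset K$ consist of the coefficients of $\omega$ in elements of $Y$ involving no larger monomial. We claim that $I_\omega=R\mu_m^{-1}$.

The leading term of $u_n$ is $(x_1x_2)^{n-1}$. Hence $I_\omega$ contains $[n]^{-1}$ for $n\le m$. By Lemma 6.1, it contains $\mu_m^{-1}$.

Conversely, suppose $x=\sum_{n\le N}r_nu_n/[n]$ involves no monomial larger than $\omega$, where $N\ge m$. Let $\xi$ be an irreducible factor of $\varphi_d$, with $m<d\le N$. Modulo $\xi$, only terms with $d\mid n$ survive in $\mu_Nx$. So its reduction is a multiple of $u_d$.

A nonzero multiple of $u_d$ has leading monomial divisible by $(x_1x_2)^{d-1}$, and $\omega$ is not. Thus $\xi$ divides the coefficient of $\omega$ in $\mu_Nx$. Since $\mu_N$ is squarefree, that coefficient is divisible by $\mu_N/\mu_m$. This proves the claim.

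So $Y$ has an exhaustive filtration, indexed by the natural numbers, with free quotients of rank one. Hence $Y$ is free, and $\varepsilon$ splits over $R$.

Finally, there are embeddings $H_1\subset H_g\subset H_1$: keep one band, and then fill the other holes. Their composite is the inclusion of the complement of a boundary collar. Doing this on both sides exhibits $\mathscr S(H_1\#H_1)$ as a retract of $\mathscr S(H_g\#H_h)$. ∎

## 7. Proof of Theorem E

We use two known results about a closed manifold $M$.

- $\mathscr S(M)_K$ is finite-dimensional [GJS].
- At a primitive $4\ell$-th root of unity, the skein module modulo all skeins containing $f_{\ell-1}$ depends only on the boundary [S]. Comparing with $S^3$, the space $\mathscr S(M)_{\mathcal O}/N(M)$ is one-dimensional for $\pi=\Phi_{4\ell}(q)$ and $\ell\ge3$.

Suppose $\mathscr S(M_1\#M_2)$ splits as free plus torsion, over $R$ or $\Lambda$. The free part has finite rank, so $L=L(M_1\#M_2)$ is finitely generated. It contains the nonzero module $L_1\otimes L_2$, which has the same rank. Thus $L_1$ and $L_2$ are finite free, and
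$$L_{\mathcal O}=(L_1\otimes L_2)_{\mathcal O}$$
for all but finitely many primes. Choose such a prime $\pi=\Phi_{4\ell}(q)$ with $\ell\ge3$.

We claim that $N_i\not\subset\pi(L_i)_{\mathcal O}$. If $L_i$ has rank at least two, this holds because $(L_i)_{\mathcal O}/N_i$ has dimension at most one.

If $M_i=S^1\times S^2$, its skein module is spanned by the $S_m(x)$, where $x=S^1\times\{\mathrm{pt}\}$. For $m>0$ these vanish over $K$, since sliding an encircling loop off the sphere gives $\lambda_mS_m(x)=0$. So $L_i=\Lambda\cdot\emptyset$. The element
$$S_{\ell-1}(x)^2=\sum_{m=0}^{\ell-1}S_{2m}(x)$$
lies in $N(M_i)$ and maps to $\emptyset$. This proves the claim.

Choose $\nu_i\in N_i\setminus\pi(L_i)_{\mathcal O}$. By (10), $\pi^{-1}\nu_1\otimes\nu_2$ belongs to $L_{\mathcal O}$. It does not belong to $(L_1\otimes L_2)_{\mathcal O}$, a contradiction. ∎
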